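\documentclass{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[parfill]{parskip}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Corollary}[subsection]{Corollary}
\newtheorem{Proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{Remarks}[subsection]{Remarks}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spe}{sp}
\newcommand{\St}{\mathrm{St}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
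\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title[Galois orbits of eigenforms and growth of Hecke fields]{Drinfeld cusp forms for $\SL(2,\F_p[T])$: Galois orbits of eigenforms and growth of Hecke fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. We prove a theorem of Maeda type for the highest-weight constituent of the space of Drinfeld cusp forms of weight $k$ for $\SL(2,\F_p[T])$. It holds for almost all even $k$ such that $k-2$ has a given $p$-adic digit sum $N$. The eigenforms fall into exactly $\lfloor N/(p-1)\rfloor$ Galois orbits, whose sizes we determine. The Galois group of each orbit is alternating or symmetric, except for one orbit when $p=3$, where it is affine. As a consequence, the largest degree of a Hecke field in weight $k$ tends to infinity as $k$ runs through all even numbers.
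\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The Hecke theory of Drinfeld modular forms goes back to Goss \cite{Goss} and Gekeler \cite{Gek}. Teitelbaum \cite{Tei} described the cusp forms through harmonic cochains, and B\"ockle \cite{Boe} attached Hecke characters to the eigenforms. Recent work has concentrated on the size of the eigenvalues; see de Vries \cite{dV1}, \cite{dV2} for traces and Hattori \cite{Hat} for slopes.

Much less is known about the fields that the eigenvalues generate. For elliptic cusp forms of level one, Maeda's conjecture \cite{HM} predicts a single Galois orbit of eigenforms in each weight, with full symmetric Galois group. The literal analogue for Drinfeld cusp forms is false. The coefficient module in weight $k$ is usually reducible in characteristic $p$, and each of its simple constituents $L$ gives a Hecke-stable subquotient $H(L)$ of the space of cusp forms.

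B\"ockle, Gr\"af and Perkins \cite{BGP} therefore raised the problem of finding a statement of Maeda type for the modules $H(L)$. Their computations over $\F_3[T]$ produced unexpected rational eigenforms, together with one or two further orbits, always with symmetric Galois group. The data did not lead them to a conjecture on the orbits. De Vries \cite{dV1} showed that quadratic eigenvalues occur over every constant field of odd characteristic. To our knowledge, it has been open even whether the degrees of the eigenvalues in level one are unbounded.

In this article we solve the problem for $A=\F_p[T]$, $p$ odd, and for almost all weights of any given digit sum. Let $L_{k-2}$ be the constituent of highest weight in weight $k$, and suppose that
\[
k-2=p^{e_1}+\dots+p^{e_N},\qquad N\text{ even},
\]
where the gaps $e_{i+1}-e_i$ exceed a constant that depends only on $p$ and $N$. Then the Galois orbits of eigenforms in $H(L_{k-2})$ correspond to the pairs $(j,m)$ with
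\[
N=2j+m(p-1),\qquad j\ge0,\quad m\ge1 .
\]
The size $d(j,m)$ of an orbit is given by
\[
\sum_{j\ge0}d(j,m)y^j=\Lambda(y)^{-m},\qquad
\Lambda(y)=\sum_{0\le i<p/2}\frac{p}{p-i}\binom{p-i}{i}(-y)^i .
\]
Its Galois group contains the alternating group, unless $p=3$ and $m=1$, in which case it lies in $\AGL(j,\F_3)$. This is Theorem \ref{Main}. Thus there is a single orbit for $p-1\le N<2(p-1)$, but the number of non-rational orbits in a simple constituent is unbounded, and the Galois groups are not always symmetric. Corollary \ref{Growth} concerns all weights: for each $d$ and all large even $k$, a positive proportion of the eigenvalues in weight $k$ have degree at least $d$ over $\F_p(T)$.

Some things are left open. We do not decide between the alternating and the symmetric group, and the constant field is always a prime field. Theorem \ref{Main} does not cover weights with crowded digits, such as the weights $3^n+1$ for $p=3$.

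The eigenvalues will be obtained from the equation $C(\Pi R/Q^2)=R$, where $C$ is the Cartier operator, $\Pi$ is a polynomial that encodes the weight, and $Q,R$ are unknown polynomials. For $R=1$ it is the Bethe equation of the Gaudin model \cite{Gau}, read modulo $p$. In general it resembles the equation for the deformation data of Bouw and Wewers \cite{BW}. Our eigenvectors are built from Gaudin's Bethe vectors. We extract coefficients in the manner of Schechtman and Varchenko \cite{SV}, and pass from the algebraic to the finite group by pairing a module with its Frobenius twist, a device familiar from \cite{BNP}. The induction by colliding points is modelled on Vakil \cite{Vak} and on Brooks, Mart\'in del Campo and Sottile \cite{BMS}. The last step adapts Runge's method.

The paper is arranged as follows. Section \ref{S1} describes the Hecke modules and replaces the $T^{p^{e_i}}$ by independent variables. Section \ref{S2} introduces the Cartier equation, and Section \ref{S3} attaches an eigenvector to a solution. In Section \ref{S4} we show that all eigenvalues arise in this way, which yields the factorization of the generic Hecke polynomial. The Galois groups of its factors are studied in Section \ref{S5}. Section \ref{S6} returns to the variable $T$ and contains the main results.

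\textbf{Notation.} $p$ is an odd prime, $A=\F_p[T]$, $K=\F_p(T)$, and $\Fb$ is an algebraic closure of $\F_p$. Further:

\begin{center}
\begin{tabular}{r p{0.68\textwidth}}
$\Gamma$, $G$ & the groups $\SL(2,A)$ and $\SL(2,\F_p)$;\\[2pt]
$u_+(c)$, $u_-(c)$ & the matrices $\mat1c01$ and $\mat10c1$;\\[2pt]
$w$, $D$ & the matrices $\mat0{-1}10$ and $\mat100T$;\\[2pt]
$\Pi,\Pi_1,\dots$ & monic polynomials in a variable $x$;\\[2pt]
$\Fb[\Pi]$, $\Fb(\Pi)$ & the ring and the field generated by the coefficients of $\Pi$;\\[2pt]
$P^{[s]}$ & the monic polynomial whose roots are those of $P(X)$, multiplied by $s$.
\end{tabular}
\end{center}

A collection of scalars and monic polynomials is \textbf{generic} if the scalars and the non-leading coefficients are algebraically independent over $\Fb$.

\section{The Hecke modules}\label{S1}

\subsection{The Hecke operator}
Let $\St_K$ and $\St$ be the groups of divisors of degree zero on the sets $\mathbb P^1(K)$ and $\mathbb P^1(\F_p)$. Let $M$ be a finite-dimensional vector space in characteristic $p$ on which the monoid generated by $\Gamma$ and $D$ acts. We put
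\[
H(M)=(\St_K\otimes M)_\Gamma,\qquad \bT(\sigma\otimes v)=\sum_\alpha\alpha\sigma\otimes\alpha v,
\]
where $\alpha$ runs through the representatives $\mat T001$ and $Du_+(c)$ ($c\in\F_p$) of $\Gamma\backslash\Gamma D\Gamma$.

\subsection{Cusp forms}
Let $V_k$ be the dual of $\Sym^{k-2}((K^2)^*)$. We use the following form of Teitelbaum's isomorphism, see \cite{Tei} and the theorem in the introduction of \cite{BGP}. The space of Drinfeld cusp forms of weight $k$ and type $l$ for $\GL(2,A)$ arises, as a Hecke module, by extension of scalars from the $K$-space $(\St_K\otimes V_k\otimes\det^{1-l})_{\GL(2,A)}$.

Summing over $l$ modulo $p-1$, we get $H(V_k)$ as a $K$-structure on the space $S_k(\Gamma)$ of cusp forms for $\Gamma$. On each type, $\bT$ is the Hecke operator at the prime $(T)$, up to a normalizing power of $T$. That power has no effect on degrees or Galois groups.

If $k-2=\sum n_ip^i$ is the $p$-adic expansion, the composition factor of highest weight of $V_k$ is
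\[
L_{k-2}=\bigotimes_i(\Sym^{n_i}K^2)^{(p^i)},
\]
where the superscript means that matrix entries are raised to the power $p^i$.

\subsection{Reduction to the finite group}
Let $B$ be the upper triangular subgroup of $\SL(2)$. By Nagao's theorem (\cite{Ser} II.1.6), $\Gamma$ is the amalgam of $G$ and $B(A)$ over $B(\F_p)$. Hence
\[
0\to\mathbb Z[\Gamma/B(\F_p)]\to\mathbb Z[\Gamma/G]\oplus\mathbb Z[\Gamma/B(A)]\to\mathbb Z\to0
\]
is exact. As $\Gamma/B(A)=\mathbb P^1(K)$, this shows that $\St_K$ is induced from the $G$-module $\St$, and so $H(M)=(\St\otimes M)_G$. The module $\St\otimes\F_p\cong\Sym^{p-1}$ is absolutely simple, projective and self-dual. Therefore $H$ is exact, and $\dim H(M)$ is the multiplicity $[M:\St]$ of $\Sym^{p-1}$ in the $G$-module $M$. In particular, $H(L_{k-2})$ is a subquotient of $H(V_k)$.

Put $\sigma=(\infty)-(0)$ and let $[v]$ be the class of $\sigma\otimes v$. These classes exhaust $H(M)$. The matrices $D$ and $\mat T001=wDw^{-1}$ fix $\sigma$, while $w\sigma=-\sigma$ and $Du_+(c)\sigma=\sigma-u_-(T/c)\sigma$ for $c\ne0$. This gives
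\begin{equation}\label{Hecke}
\bT[v]=\Big[D\Big(\sum_{c}u_+(c)-w^{-1}-\sum_{c\neq0}u_+(-c)\mat0c{-1/c}0\Big)v\Big].
\end{equation}
(Compare the expression for the $U$-operator in \cite{Hat}.) If $v$ is fixed by the diagonal matrices of $G$, the formula becomes
\[
\bT[v]=[DEv],\qquad\text{where}\quad E=\sum_{c\in\F_p}u_+(c)(1-w).
\]

\begin{Lemma}\label{ED}
Let $v_1,\dots,v_r\in M$ be linearly independent and fixed by the diagonal matrices of $G$. Suppose that $EDv_i=\lambda_iv_i$ with $\lambda_i\ne0$. Then the $[Dv_i]$ are linearly independent eigenvectors of $\bT$ with eigenvalues $\lambda_i$.
\end{Lemma}

\begin{proof}
We have $\bT[Dv_i]=[DEDv_i]=\lambda_i[Dv_i]$. The rule
\[
\sigma'\otimes v\longmapsto-\sum_{g\in G}(\text{coefficient of $\infty$ in }g\sigma')\,gv\qquad(\sigma'\in\St)
\]
defines a linear map $H(M)\to M$. It sends $[Dv_i]$ to $EDv_i=\lambda_iv_i$.
\end{proof}

\subsection{Independent variables}\label{Generic}
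For elements $t_1,\dots,t_N$ of a field $F\supset\F_p$, let $M_t=(F^2)^{\otimes N}$, where a matrix over $A$ acts on the $i$-th factor through $T\mapsto t_i$. By \eqref{Hecke}, $\bT$ acts on $H(M_t)$ by a matrix over $\F_p[t_1,\dots,t_N]$. Its characteristic polynomial is symmetric in the $t_i$. We write it as
\[
\chi_N(X;\Pi)\in\F_p[\Pi][X],\qquad \Pi(x)=\prod_{i}(x-t_i).
\]
If $k-2=\sum p^{e_i}$ with distinct $e_i$, then $L_{k-2}=M_t$ for $t_i=T^{p^{e_i}}$.

\subsection{Dimensions}
Define polynomials in $y$ by $U_0=U_1=1$ and $U_{a+1}=U_a-yU_{a-1}$. The usual identities for Chebyshev polynomials give
\[
\Lambda(y)=U_{p-1}-2yU_{p-2}=\prod_{1\le i<p/2}\Big(1-4y\cos^2\frac{(2i-1)\pi}{2p}\Big).
\]
For $m\ge1$ the sequence $d(j,m)$ is therefore a convolution of positive geometric sequences. So it is positive and log-concave in $j$. With $\nu=pm$ we find
\begin{equation}\label{Small}
d(1,m)=\nu,\qquad d(2,m)=\frac{\nu(\nu+3)}2,\qquad \frac{d(j,m)}{d(j-1,m)}\le\frac{\nu+3}2\quad(j\ge2).
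\end{equation}
For $0\le a\le p-1$ and $m\ge0$, let $\delta_a(j,m)$ be the coefficient of $y^j$ in $U_a\Lambda^{-m}$, and put $\delta_{-1}=0$. Thus $\delta_0=\delta_1=d$, and for $m\ge1$
\begin{equation}\label{Rec}
\begin{aligned}
\delta_a(j,m)&=\delta_{a+1}(j,m)+\delta_{a-1}(j-1,m)\qquad(0\le a\le p-2),\\
\delta_{p-1}(j,m)&=\delta_1(j,m-1)+2\delta_{p-2}(j-1,m).
\end{aligned}
\end{equation}
We will need the inequality
\begin{equation}\label{Ineq}
\delta_{a+1}(j,m)>\delta_{a-1}(j-1,m)\qquad(0\le a\le p-2,\ j\ge0,\ m\ge1).
\end{equation}
To see it, let $\Delta_a(j)$ be the difference of the two sides, and put $\Delta_{p-1}(j)=\delta_1(j,m-1)\ge0$. Then $\Delta_a(0)=1$ for $a\le p-2$, and $\Delta_0(j)>0$. By \eqref{Rec}, $\Delta_a(j)=\Delta_{a+1}(j)+\Delta_{a-1}(j-1)$ for $1\le a\le p-2$. Now use induction on $j$ and descending induction on $a$.

Let $V=\F_p^2$. In the Grothendieck group of $G$ we have $\Sym^a\otimes V=\Sym^{a+1}+\Sym^{a-1}$ for $a\le p-2$, and $\Sym^{p-1}\otimes V=V+2\Sym^{p-2}$. Comparison with \eqref{Rec} shows, by induction on $n$, that $[\Sym^a\otimes V^{\otimes n}:\St]$ is the sum of the $\delta_a(j,m)$ with $2j+m(p-1)=a+n$ and $m\ge1$. In particular,
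\begin{equation}\label{Dim}
\deg\chi_N=\sum_{\substack{2j+m(p-1)=N\\ j\ge0,\ m\ge1}}d(j,m).
\end{equation}

\section{The Cartier equation}\label{S2}

\subsection{The Cartier operator}\label{Cartier}
For a field $F\supset\F_p$, let $C$ be the $F$-linear operator on $F(x)$ given by
\[
C\Big(\sum_{0\le i<p}x^ih_i(x^p)\Big)=h_{p-1}(x).
\]
It satisfies $C(h(x^p)g)=h\,C(g)$. It sends $(x-\theta)^{pi+p-1}$ to $(x-\theta^p)^i$ for $i\in\mathbb Z$, and kills the other powers of $x-\theta$. It may be applied termwise to Laurent expansions, at finite points and at infinity. In particular:
\begin{itemize}
\item if $g$ is regular at $\theta$, then $C(g)$ is regular at $\theta^p$, and its value there is the coefficient of $(x-\theta)^{p-1}$ in $g$;
\item if $g$ has a pole of order at most $p$ at $\theta$, then $C(g)$ has at most a simple pole at $\theta^p$, with the same residue.
\end{itemize}

\subsection{Solutions}
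From now on $j\ge0$, $m\ge1$, and
\[
N=2j+m(p-1),\qquad \mu=j+m-1.
\]
Let $\Pi$ have degree $N$. A \textbf{solution} for $\Pi$, of index $(j,m)$, is a pair $(Q,R)$ of monic polynomials of degrees $j$ and $m-1$ such that $QR$ has simple roots and
\begin{equation}\label{CE}
C(\Pi R/Q^2)=R.
\end{equation}
Its \textbf{value} $\lambda$ is the product of the roots of $Q$. A simple root of $\Pi$ is never a root of $Q$, since the left hand side would then have a pole.

Define $Q^\sharp$ by $Q^\sharp(x^p)=Q(x)^p$. Then \eqref{CE} is equivalent to
\begin{equation}\label{CEpoly}
C(\Pi RQ^{p-2})=Q^\sharp R.
\end{equation}
Both sides are monic of degree $\mu$, so this is a system of $\mu$ equations for the $\mu$ coefficients of $Q$ and $R$. A solution is \textbf{simple} if the Jacobian of the system is invertible there. With $g=\Pi R/Q^2$, this means that the linearized equation
\begin{equation}\label{Lin}
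C\big(g(\dot R/R-2\dot Q/Q)\big)=\dot R\qquad(\deg\dot Q<j,\ \deg\dot R<m-1)
\end{equation}
forces $\dot Q=\dot R=0$. By Hensel's lemma, simple solutions deform uniquely with $\Pi$.

The system \eqref{CEpoly} is linear in $\Pi$. The next lemma says that its equations are independent.

\begin{Lemma}\label{Surj}
Let $h\in F[x]$ have degree $p\mu+p-1-n$, where $n\ge0$. Suppose that $h$ has at most $n+1$ distinct roots, all of multiplicity less than $p$. Then $Y\mapsto C(hY)$ maps the polynomials of degree $<n$ onto those of degree $<\mu$.
\end{Lemma}

\begin{proof}
We may assume that $F$ is algebraically closed. If the map is not onto, there is a non-zero $v=\sum_{1\le i\le\mu}v_ix^{-i}$ such that $v\,C(hY)=C(v(x^p)hY)$ has no term $x^{-1}$ whenever $\deg Y<n$. Then
\[
h\,v(x^p)=Z+\rho
\]
with a polynomial $Z$ and $\deg\rho\le-n-1$. Let $h_0$ be the product of the distinct linear factors of $h$. The operator $Y\mapsto h_0(Y'-Yh'/h)$ kills the left hand side, preserves polynomials, and raises degrees by at most $n$. Hence it kills $Z$, that is, $Z/h\in F(x^p)$. As the multiplicities of $h$ are less than $p$, the function $Z/h$ is a polynomial. Since $\deg Z<\deg h$, we get $Z=0$. But $h\,v(x^p)$ has degree at least $p-1-n>\deg\rho$, a contradiction.
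\end{proof}

\subsection{The varieties of solutions}\label{Var}
Let $0\le a\le p-1$ and $n=N-a$; then $n\ge\mu$. Let $\cZ_a=\cZ_a(j,m)$ be the $\Fb$-scheme of all $(s,\Pi_1,Q,R)$ such that $\deg\Pi_1=n$, the polynomial $(x-s)QR$ has simple roots, and $(Q,R)$ is a solution for $(x-s)^a\Pi_1$.

Apply Lemma \ref{Surj} to $h=(x-s)^aRQ^{p-2}$. It shows that $\cZ_a$ is a bundle of affine spaces of dimension $n-\mu$ over a dense open subset of the space of all $(s,Q,R)$. So $\cZ_a$ is \emph{smooth and irreducible of dimension $n+1$}, which is also the dimension of the space of all $(s,\Pi_1)$.

Consequently, each point of $\cZ_a$ with generic $(s,\Pi_1)$ is a generic point of $\cZ_a$. We call these points the \textbf{generic solutions}; their existence is shown in Section \ref{S4}. They are conjugate over $\Fb(s,\Pi_1)$, and for each of them $(s,Q,R)$ is generic. For $a=0$ the variable $s$ plays no role.

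\begin{Lemma}\label{Pair}
Let $(Q,R)$ be a simple solution for $\Pi$, and let $\tau$ not be a root of $\Pi QR$. Then $((x-\tau)Q,R)$ is a simple solution for $(x-\tau)^2\Pi$.
\end{Lemma}

\begin{proof}
The function $g$ is unchanged. A variation $\dot\tau$ of the new root of $Q$ adds the term $2\dot\tau\,C(g/(x-\tau))$ to \eqref{Lin}. This is the only term with a pole at $\tau^p$, and its residue is $2\dot\tau g(\tau)$. Hence $\dot\tau=0$, and then $\dot Q=\dot R=0$.
\end{proof}

\section{The eigenvector attached to a solution}\label{S3}

In this section $F$ is algebraically closed and $\Pi$ has distinct non-zero roots $t_1,\dots,t_N\in F$. We fix a solution $(Q,R)$, with value $\lambda$, and put $g=\Pi R/Q^2$. Let $\theta_1,\dots,\theta_j$ and $r_1,\dots,r_{m-1}$ be the roots of $Q$ and of $R$. We assume that they are non-zero and that $r_i\ne\theta_l^p$ for all $i,l$. All of this holds for generic solutions.

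\subsection{}
Put $t_{N+i}=r_i$ and $N'=N+m-1=2j+pm-1$. We identify $(F^2)^{\otimes N'}$ with
\[
\cA=F[z_1,\dots,z_{N'}]/(z_1^2,\dots,z_{N'}^2).
\]
Here a monomial stands for the tensor with the second basis vector at the places of its variables and the first basis vector elsewhere. The algebraic group $\SL(2)$ acts on $\cA$, and elements of degree $i$ have weight $N'-2i$. We let $D$ act as the algebra automorphism $z_i\mapsto t_iz_i$. Then $M_t$ is the subalgebra generated by $z_1,\dots,z_N$, regarded as a tensor factor of $\cA$.

For a linear form $\phi=\sum\beta_iz_i$, let $\phi^{(n)}$ be the $n$-th elementary symmetric function of the $\beta_iz_i$. These obey the rules for divided powers. In particular, $\phi^{(pn+i)}=\phi^{(pn)}\phi^i/i!$ for $0\le i<p$, and $\phi\cdot\phi^{(pn-1)}=0$. The series $\be(\phi,\eta)=\sum_n\phi^{(pn)}\eta^n$ has inverse $\be(\phi,-\eta)$. Expanding $(\phi+\psi)^{(pn)}$ gives
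\begin{equation}\label{Add}
\be(\phi+\psi,\eta)\,\be(\phi,-\eta)=\be(\psi,\eta)\Big(1+\eta\sum_{0<i<p}\phi^{(p-i)}\psi^{(i)}\Big).
\end{equation}
We put
\[
f=\sum_iz_i,\qquad \ell(x)=\sum_i\frac{z_i}{x-t_i},\qquad b=\prod_{1\le l\le j}\ell(\theta_l).
\]
Thus $u_-(c)$ acts as multiplication by $\sum c^if^{(i)}$, and $b$ is a Bethe vector. Finally, let
\[
\varphi_n(x)=C\big(g\,\ell(x)^{(pn)}\big)\in\cA\otimes F(x),\qquad y_i=\varphi_1(r_i)/R'(r_i)\quad(1\le i<m).
\]
Since $g\,\ell(x)^{(pn)}$ has finite poles only at the $\theta_l$, the $y_i$ are well defined. They are homogeneous of degree $p$. Note that $\varphi_0=R$.

\begin{Lemma}\label{Rel}
Modulo the annihilator of $b$ in $\cA$ we have $y_i^2=0$ and
\begin{equation}\label{Prod}
\sum_{n\ge0}\varphi_n(x)\eta^n=\prod_{1\le i<m}(x-r_i+\eta y_i),
\end{equation}
and $f^{(pn)}$ is the $n$-th elementary symmetric function of the $y_i$.
\end{Lemma}

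\begin{proof}
We calculate modulo the annihilator of $b$.

(i) As $C(g)$ is a polynomial, $g$ has residue zero at its double pole $\theta_l$. So the residue of $g\,\ell(x)^{(pn)}$ at $\theta_l$ is a multiple of $\ell'(\theta_l)\ell(\theta_l)^{(pn-1)}$. This is killed by the factor $\ell(\theta_l)$ of $b$. By \ref{Cartier}, $\varphi_n$ is therefore a polynomial. The expansion at infinity shows that
\[
\varphi_n=f^{(pn)}x^{m-1-n}+\text{lower terms}.
\]
Hence the last assertion follows from \eqref{Prod}. Further, for $n\ge1$ the function $\alpha_n=\varphi_n/R$ has at most simple poles and vanishes at infinity. In particular, $\alpha_1=\sum y_i/(x-r_i)$.

(ii) Apply \eqref{Add} with $\phi=\ell(x_2)$ and $\psi=\ell(x_1)-\ell(x_2)$. As $x_1-x_2$ divides $\psi$, the coefficient of $\eta^n$ is divisible by $(x_1^p-x_2^p)^{n-1}$. We multiply by $g(x_1)g(x_2)$, apply $C$ in both variables, and divide by $R(x_1)R(x_2)$. The result is
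\begin{equation}\label{Cong}
\sum_{n_1+n_2=n}(-1)^{n_2}\alpha_{n_1}(x_1)\alpha_{n_2}(x_2)\equiv0\pmod{(x_1-x_2)^{n-1}}.
\end{equation}
For $n=2$ this gives $2\alpha_2=\alpha_1^2$. So $\alpha_1^2$ has no double poles, that is, $y_i^2=0$.

(iii) Let $\beta_n$ be the coefficient of $\eta^n$ in $\prod_i(1+\eta y_i/(x-r_i))$. Because $y_i^2=0$, the $\beta_n$ also satisfy \eqref{Cong}. Let $n\ge2$, and suppose that $\alpha_i=\beta_i$ for $i<n$. For $\alpha=\alpha_n-\beta_n$ we obtain
\[
\alpha(x_1)+(-1)^n\alpha(x_2)\equiv0\pmod{(x_1-x_2)^{n-1}}.
\]
If $n$ is even, then $\alpha=0$. If $n$ is odd, then $\alpha'=0$. Again $\alpha=0$, since $\alpha$ has at most simple poles and vanishes at infinity. This proves \eqref{Prod}.
\end{proof}

\begin{Lemma}\label{Elem}
Let $\Psi$ be a vector of weight $p-1$ in a rational $\SL(2)$-module. Suppose that $u_-(c)\Psi=\sum c^i\Psi_i$ has degree at most $2p-2$ in $c$. Then $E\Psi=w\Psi_{p-1}$.
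\end{Lemma}

\begin{proof}
Write $u_+(c)\Psi=\sum c^i\Psi^i$. The identity $u_+(-1/c)u_-(c)=w\mat c00{1/c}u_+(1/c)$ gives
\[
u_+(-1/c)\sum_i c^i\Psi_i=\sum_ic^{p-1+i}\,w\Psi^i .
\]
Hence $\Psi^i=0$ for $i\ge p$, and $w\Psi^{p-1}=\Psi_{2p-2}$. As $w^2$ acts trivially in even weights, also $\Psi^{p-1}=w\Psi_{2p-2}$. Now sum over $c\in\F_p$, using $u_+(c)w=wu_-(-c)$:
\[
E\Psi=-\Psi^{p-1}+w(\Psi_{p-1}+\Psi_{2p-2})=w\Psi_{p-1}.\qedhere
\]
\end{proof}

\begin{Proposition}\label{Eigen}
There is a vector $v\in M_t$, fixed by the diagonal matrices of $G$, such that $EDv=\lambda v$ and the lowest non-zero homogeneous component of $v$ has degree $j$.
\end{Proposition}

\begin{proof}
(i) Let $W=F[\zeta_1,\dots,\zeta_{m-1}]/(\zeta_i^2)$ be the Frobenius twist of the $\SL(2)$-module $(F^2)^{\otimes(m-1)}$. So $u_-(c)$ acts on $W$ as multiplication by $\prod(1+c^p\zeta_i)$. Let $D$ act on $W$ by $\zeta_i\mapsto r_i\zeta_i$. We identify $\Sym^{p-1}$ with $F[f]/(f^p)$, with highest weight vector $1$. By Lemma \ref{Rel}, the map
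\[
\Sym^{p-1}\otimes W\longrightarrow\cA,\qquad f^i\otimes Y(\zeta_1,\dots,\zeta_{m-1})\longmapsto f^i\,Y(y_1,\dots,y_{m-1})\,b
\]
is well defined and commutes with all $u_-(c)$. It preserves weights, because $b$ has weight $pm-1$. A map of rational modules that commutes with a Borel subgroup commutes with the whole group (\cite{Jan} II.4.7). Hence
\[
\Psi\colon W\to\cA,\qquad Y(\zeta)\mapsto Y(y)\,b,
\]
is the image of the highest weight vector under an $\SL(2)$-map $\Sym^{p-1}\to\Hom(W,\cA)$. On $\Hom(W,\cA)$, the coefficient of $c^{p-1}$ in $u_-(c)$ is multiplication by $f^{(p-1)}$. Therefore
\begin{equation}\label{High}
w(f^{(p-1)}\Psi)=\Psi .
\end{equation}

(ii) We let $D$ act on $\Hom(W,\cA)$ by conjugation, and write $D\Psi$ for the result. We have $D\ell(x)=x\ell(x)-f$. Modulo $f\cA$ this gives
\[
Db\equiv\lambda b,\qquad D\varphi_1\equiv x\varphi_1-f^{(p)}R,\qquad Dy_i\equiv r_iy_i .
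\]
So $D\Psi\equiv\lambda\Psi$ modulo $f\cA$. As $f^p=0$, we get $f^{(p-1)}D\Psi=\lambda f^{(p-1)}\Psi$.

(iii) We claim that $u_-(c)D\Psi$ has degree at most $2p-2$ in $c$. The operator $D^{-1}u_-(c)D$ acts on $\cA$ as multiplication by
\[
\sum_i(-c)^i\ell(0)^{(i)}=\be(\ell(0),-c^p)\sum_{0\le i<p}(-c)^i\ell(0)^{(i)} .
\]
Its inverse acts on $W$ as multiplication by $\prod(1-c^p\zeta_i/r_i)$. By \eqref{Prod}, $\Psi$ turns the latter into multiplication by $R(0)^{-1}\sum_n\varphi_n(0)c^{pn}$.

Now $\sum_n\varphi_n(0)\eta^n$ is the coefficient of $x^{p-1}$ in the expansion of $g\,\be(\ell(x),\eta)$ at $x=0$. Apply \eqref{Add} with $\phi=\ell(0)$ and $\psi=\ell(x)-\ell(0)$. Since $\be(\psi,\eta)\equiv1$ modulo $x^p$, we find
\[
\be(\ell(0),-\eta)\sum_n\varphi_n(0)\eta^n=R(0)+\eta\kappa\qquad\text{with }\kappa\in\ell(0)\cA .
\]
Altogether,
\[
D^{-1}u_-(c)D\,\Psi=\big(1+c^p\kappa/R(0)\big)\Big(\sum_{0\le i<p}(-c)^i\ell(0)^{(i)}\Big)\Psi .
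\]
The claim follows, because $\kappa\,\ell(0)^{(p-1)}=0$.

(iv) By Lemma \ref{Elem}, step (ii) and \eqref{High}, we have $ED\Psi=\lambda\Psi$. For the actions of the finite group $G$ and of $D$, we may identify $\cA$ with $M_t\otimes W$ by $z_{N+i}=\zeta_i$. The partial trace $\Hom(W,M_t\otimes W)\to M_t$ commutes with $G$ and $D$. So the image $v$ of $\Psi$ satisfies $EDv=\lambda v$. It is fixed by the diagonal matrices of $G$, since $\Psi$ has weight $p-1$.

(v) A monomial of degree $i$ in $W$ contributes to $v$ in degree $j+(p-1)i$. So $v$ has no component of degree less than $j$, and its component of degree $j$ is
\[
\prod_{l}\ \sum_{i\le N}\frac{z_i}{\theta_l-t_i}.
\]
The coefficients of this element are the permanents of the $j\times j$ submatrices of $((\theta_l-t_i)^{-1})$. For these submatrices, Borchardt's identity \cite{Bor} states that
\[
\det\big((\theta_l-t_i)^{-2}\big)=\det\big((\theta_l-t_i)^{-1}\big)\operatorname{per}\big((\theta_l-t_i)^{-1}\big).
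\]
If all the permanents vanished, some non-trivial linear combination of the functions $(x-\theta_l)^{-2}$ would vanish at $t_1,\dots,t_N$. But such a combination has at most $2j-2<N$ finite zeros.
\end{proof}

\section{The factors of the generic Hecke polynomial}\label{S4}

\begin{Theorem}\label{Fact}
Let $0\le a\le p-1$.
\begin{enumerate}[label=$\mathrm{(\alph*)}$]
\item Generic solutions in $\cZ_a(j,m)$ exist and are simple.
\item The minimal polynomial $P_{a,j,m}(X;s,\Pi_1)$ of their values over $\Fb(s,\Pi_1)$ is separable of degree $\delta_a(j,m)$.
\item With $P_{j,m}=P_{0,j,m}$ we have
\[
\chi_N(X;\Pi)=\prod_{2j+m(p-1)=N}P_{j,m}(X;\Pi).
\]
\end{enumerate}
\end{Theorem}

\begin{proof}
We use induction on $N$. For given $N$ we first prove (a) and the inequality
\begin{equation}\label{Lower}
\deg P_{a,j,m}\ge\delta_a(j,m)
\end{equation}
by descending induction on $a$. Separability follows from simplicity.

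If $\deg\Pi_1=0$, then $a=p-1$ and $(j,m)=(0,1)$, and $Q=R=1$ is a solution. Otherwise put
\[
\Pi_1=(x-s-\eps)\Pi_2
\]
with $(s,\Pi_2)$ generic, and let $\Omega$ be an algebraic closure of $\Fb(s,\Pi_2)$. Over $\Omega((\eps))$ the pair $(s,\Pi_1)$ is generic. By \ref{Var} it suffices to construct $\delta_a(j,m)$ simple points of $\cZ_a$ over $\Omega((\eps^{1/2}))$ with distinct values.

(i) Let $a\le p-2$. Each generic solution in $\cZ_{a+1}(j,m)$ is a simple solution at $\eps=0$, and so lifts to $\Omega[[\eps]]$. The values of the lifts reduce to the roots of $P_{a+1,j,m}$.

(ii) Let $a=p-1$ and $m\ge2$. At $\eps=0$ the equation reads
\[
(x-s^p)\,C(\Pi_2R/Q^2)=R.
\]
Over any base ring in which $Q(s)$ is a unit, it holds if and only if $R=(x-s^p)R_1$ and $(Q,R_1)$ satisfies \eqref{CE} for $(x-s^p)\Pi_2$. So the generic solutions in $\cZ_1(j,m-1)$ above $(s^p,\Pi_2)$ give simple solutions at $\eps=0$. Here $(x-s)QR$ has simple roots, because $(s^p,Q,R_1)$ is generic. These solutions lift to $\Omega[[\eps]]$. Their values reduce to the roots of $P_{1,j,m-1}(X;s^p,\Pi_2)$.

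(iii) Let $a\ge1$ and $j\ge1$. Fix a generic solution in $\cZ_{a-1}(j-1,m)$ above $(s,\Pi_2)$, with value $\lambda_1$. We look for solutions with
\[
Q=(x-s-\xi)Q_1,
\]
where $\xi$ is small and $(Q_1,R)$ is close to the fixed solution. Put $g_1=\Pi_2R/Q_1^2$ and $\omega=(g_1'/g_1)(s+\xi)$. For $\xi\ne0$, the residue of $\Pi R/Q^2$ at $s+\xi$ vanishes if and only if $\omega+a/\xi+1/(\xi-\eps)=0$, that is,
\begin{equation}\label{Eps}
\eps=\xi\,\frac{a+1+\omega\xi}{a+\omega\xi}.
\end{equation}
Substitute this in \eqref{CEpoly}. The difference of the two sides becomes divisible by $x-(s+\xi)^p$. The quotient yields $\mu-1$ equations in $(\xi,Q_1,R)$, regular at $\xi=0$. At $\xi=0$ they are the equations \eqref{CEpoly} for $(Q_1,R)$ and the polynomial $(x-s)^{a-1}\Pi_2$. So they determine $(Q_1,R)$ as power series in $\xi$, and then \eqref{Eps} gives $\eps$ as a power series in $\xi$.

If $a\le p-2$, this series has order one, and we get one solution. If $a=p-1$, it has order two. Indeed, at $\xi=0$ the equation $C((x-s)^{p-2}g_1)=R$ gives $g_1'(s)=R(s^p)$, which is non-zero because $(s,R)$ is generic. In this case we get two solutions, conjugate under $\eps^{1/2}\mapsto-\eps^{1/2}$. In both cases $d\eps/d\xi\ne0$, so the solutions are simple. Their values reduce to $s\lambda_1$.

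(iv) We check that there are enough distinct values. Suppose first that $a\le p-2$. By induction and \eqref{Ineq}, the irreducible polynomials $P_{a+1,j,m}$ and $P^{[s]}_{a-1,j-1,m}$ have different degrees, and so no common root. Thus (i), (iii) and \eqref{Rec} give \eqref{Lower}.

Now let $a=p-1$. If $j=0$, step (ii) suffices, so let $j\ge1$. Let $\partial$ be the derivation $\partial/\partial s$ of $\Fb(s,\Pi_2)$, extended to the separable closure.

\textbf{Claim:} $\partial(s\lambda_1)\ne0$.

The function $\partial(s\lambda_1)$ is regular on the open part of $\cZ_{p-2}(j-1,m)$ where the solution is simple. As this variety is irreducible, it is enough to find one point where the function does not vanish. Start with a generic solution of index $(0,m)$ and apply Lemma \ref{Pair} with new indeterminates $\tau_1,\dots,\tau_{j-1}$. The resulting simple solution has value $\tau_1\cdots\tau_{j-1}$, which is independent of $s$. There the function equals $\tau_1\cdots\tau_{j-1}\neq0$, and the claim is proved.

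The roots of $P_{1,j,m-1}(X;s^p,\Pi_2)$ are killed by $\partial$, so they differ from the $s\lambda_1$. It remains to separate the two solutions in (iii). Modulo $\xi^2$ we have $\eps\equiv0$ and $(s+\xi)^p\equiv s^p$. After division by $x-s^p$, equation \eqref{CEpoly} becomes
\[
C\big((x-s-\xi)^{p-2}\Pi_2RQ_1^{p-2}\big)\equiv Q_1^\sharp R\pmod{\xi^2}.
\]
This is the equation of the fixed solution, with $s$ replaced by $s+\xi$. Hence the value is
\begin{equation}\label{Branch}
\lambda\equiv s\lambda_1+\xi\,\partial(s\lambda_1)\pmod{\xi^2}.
\end{equation}
By the claim, the two solutions have different values. So \eqref{Lower} holds in this case too.

(v) Take $a=0$ and $\Pi$ generic. For each $(j,m)$ with $2j+m(p-1)=N$ and each root $\lambda$ of $P_{j,m}$, Proposition \ref{Eigen} supplies a vector $v$ with $EDv=\lambda v$. Those with the same $\lambda$ have different lowest degrees $j$. So all these vectors are linearly independent. By Lemma \ref{ED}, the product of the $P_{j,m}$ divides $\chi_N$.

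Now \eqref{Dim} and \eqref{Lower} give (c), and (b) for $a=0$. By (i), (iii) and (iv), a strict inequality in \eqref{Lower} for $a+1$ would imply one for $a$. Hence (b) holds for all $a$.
\end{proof}

\subsection{}
The solutions constructed in the proof account for all the roots of $P_{a,j,m}$. So we may read off what happens for $\Pi_1=(x-s)\Pi_2$:
\begin{equation}\label{Coll}
\begin{aligned}
P_{a,j,m}&\longmapsto P_{a+1,j,m}\cdot P^{[s]}_{a-1,j-1,m}\qquad(a\le p-2),\\
P_{p-1,j,m}&\longmapsto P_{1,j,m-1}(X;s^p,\Pi_2)\cdot\big(P^{[s]}_{p-2,j-1,m}\big)^2.
\end{aligned}
\end{equation}
A factor whose indices are out of range is to be omitted, and the two factors in each line are coprime.

Starting from $\chi_N$, Gauss's lemma and \eqref{Coll} show that all the $P_{a,j,m}$ have polynomial coefficients. So the relation $P_{a,j,m}(\lambda;s,\Pi_1)=0$ holds on all of $\cZ_a$. The coefficients are defined over $\F_p$, since $\cZ_a$ is.

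Let $j\ge1$. Two applications of \eqref{Coll} give
\begin{equation}\label{Double}
P_{j,m}(X;(x-s)^2\Pi_2)=P_{2,j,m}(X;s,\Pi_2)\cdot P^{[s]}_{j-1,m}(X;\Pi_2).
\end{equation}
By \eqref{Ineq}, the first factor has the larger degree. In particular, $d(j,m)>2d(j-1,m)$.

\begin{Corollary}\label{Distinct}
The factors $P_{j,m}$ of $\chi_N$ are pairwise distinct.
\end{Corollary}

\begin{proof}
Suppose that $P_{j,m}=P_{j',m'}$ with $j<j'$. If $j\ge1$, comparison of the smaller factors in \eqref{Double} gives $P_{j-1,m}=P_{j'-1,m'}$. Repeating this, we arrive at $1=d(0,m)=d(j'-j,m')$, which is false.
\end{proof}

\section{The Galois groups}\label{S5}

\subsection{}
We fix $m$ and abbreviate
\[
\nu=pm,\qquad d_j=d(j,m),\qquad P_j=P_{j,m},\qquad P_j^*=P_{2,j,m}.
\]
Let $\cX$ be the set of roots of $P_j$, let $L$ be its splitting field over $\Fb(\Pi)$, and let $\cG_j$ be the Galois group. It is transitive on $\cX$.

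Let $j\ge1$. The discriminant locus in the space of all $\Pi$ has the generic point $(x-s)^2\Pi_2$, with residue field $\Fb(s,\Pi_2)$. Choose a prime of $L$ above it, with decomposition group $\cD$. The polynomial \eqref{Double} is separable. So the prime is unramified, and $\cD$ acts on $\cX$ as the Galois group of \eqref{Double}. It has two orbits:
\[
\cX=O^*\cup O,\qquad |O|=d_{j-1}<|O^*|.
\]
On $O$ it induces the group $\cG_{j-1}$. The other primes above the discriminant locus give the translates of $O$ under $\cG_j$.

\begin{Lemma}\label{Two}
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item $L$ is linearly disjoint over $\Fb(\Pi)$ from the splitting field $\Fb(t_1,\dots,t_N)$ of $\Pi$.
\item If $j\ge2$, there is a translate $O'\ne O$ of $O$ with $|O\cap O'|\ge d_{j-2}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) We may assume $j\ge1$. The intersection of the two fields is unramified along the discriminant locus. So it is fixed by all transpositions of the $t_i$.

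(ii) Let $(s,s',\Pi_3)$ be generic, and let $\Omega$ be an algebraic closure of $\Fb(s,s',\Pi_3)$. Over $\Omega[[\eps,\eps']]$ consider the generic polynomial
\[
\Pi=\big((x-s)^2-\eps\big)\big((x-s')^2-\eps'\big)\Pi_3 .
\]
In a splitting field of $P_j$, choose primes above $\eps=0$ and $\eps'=0$. They define two translates $O$ and $O'$.

Let $(Q_2,R)$ be a solution of index $(j-2,m)$ for $\Pi_3$. By Lemma \ref{Pair}, $((x-s)(x-s')Q_2,R)$ is simple at $\eps=\eps'=0$, and so it lifts to $\Omega[[\eps,\eps']]$. By the uniqueness of lifts, the lifted $Q$ is divisible by $x-s$ modulo $\eps$, and by $x-s'$ modulo $\eps'$. Hence its value lies in $O\cap O'$. This gives $d_{j-2}$ elements.

Next let $(Q_1,R)$ be a generic solution in $\cZ_2(j-1,m)$ above $(s',\Pi_3)$. In the same way, $((x-s)Q_1,R)$ has a lift with value in $O$. Modulo $\eps'$ this lift is a point of $\cZ_2(j,m)$, with $s'$ as the double root. So its value does not lie in $O'$.
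\end{proof}

\begin{Theorem}\label{Alt}
Suppose that $(p,m)\ne(3,1)$, so that $\nu\ge5$. Then for all $j\ge1$:
\begin{enumerate}[label=$\mathrm{(\alph*)}$]
\item $P_j^*(X;s,\Pi_2)$ is irreducible over $\overline F(s)$, where $\overline F$ is an algebraic closure of $F=\Fb(\Pi_2)$;
\item $\cG_j$ contains the alternating group of $\cX$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We prove both statements by induction on $j$.

(i) Let $\mathcal C$ be the set of monic irreducible factors of $P_j^*$ over $\overline F(s)$. Let $t$ be a root of $\Pi_2$, and write $\Pi_2=(x-t)\Pi_3$. Since $j+m(p-2)\ge3$, we have $\mu+2\le N-2$. So Lemma \ref{Surj} applies to
\[
h=(x-s)^2(x-t)RQ^{p-2},\qquad n=N-3,
\]
whenever $(x-s)QR$ has simple roots and $t$ is not a root of $(x-s)Q$. As in \ref{Var}, it follows that the generic solutions in $\cZ_2$ remain conjugate over $F(t,s)$. Hence $\operatorname{Aut}(\overline F/F(t))$ is transitive on $\mathcal C$.

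Now put $s=t$ and use \eqref{Coll} with $a=2$. For each root $\lambda_1$ of $P_{j-1}(X;\Pi_2)$, the element $t\lambda_1$ is a root of $P_j^*(X;t,\Pi_2)$. It belongs to exactly one member of $\mathcal C$. For $p\ge5$ this holds because the root is simple. For $p=3$ the root is double, but by \eqref{Branch} the two roots that reduce to it are exchanged by inertia at $s=t$.

We obtain an equivariant, hence surjective, map from the roots of $P_{j-1}$ to $\mathcal C$. For $j=1$ this proves (a). For $j\ge2$, the group $\operatorname{Aut}(\overline F/F(t))$ acts on these roots as $\cG_{j-1}$, by Lemma \ref{Two}(i). This action is primitive by induction. So $|\mathcal C|=1$ or $|\mathcal C|=d_{j-1}$.

(ii) Suppose that $j\ge2$ and $|\mathcal C|=d_{j-1}$. By \eqref{Small}, each member of $\mathcal C$ has degree
\[
(d_j-d_{j-1})/d_{j-1}\le(\nu+1)/2 .
\]
Specialize $\Pi_2$ to $(x-s')^2\Pi_4$ with $(s',\Pi_4)$ generic. The members of $\mathcal C$ specialize along, as their coefficients are integral. By Lemma \ref{Pair}, their product becomes divisible by $P_{j-1}^*(X;s,\Pi_4)^{[s']}$. By induction, this polynomial is absolutely irreducible in the variables $X,s$, so it divides one of them. Its degree is
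\[
d_{j-1}-d_{j-2}\ge\nu-1>(\nu+1)/2,
\]
a contradiction. This proves (a).

(iii) We prove (b) for $j=1$. Here $O$ is a single point, so $\cG_1$ is doubly transitive. By the proof of Theorem \ref{Fact}, inertia at $\eps=0$ acts on the roots of $P_{p-1,1,m}$ as a transposition. For $a\le p-2$, the first line of \eqref{Coll} embeds the Galois group of $P_{a+1,1,m}$ in that of $P_{a,1,m}$, with the additional root, if any, fixed. So $\cG_1$ contains a transposition, and is the symmetric group.

(iv) Let $j\ge2$. We use Jordan's classical argument. Call $Y\subset\cX$ \emph{closed} if its pointwise stabilizer in $\cG_j$ is transitive on $\cX\smallsetminus Y$. If $Y,Y'$ are closed and $Y\cup Y'\ne\cX$, then $Y\cap Y'$ is closed.

The Galois group of \eqref{Double} over $\overline F(s)$ fixes $O$ pointwise. By (a) it is transitive on $O^*$. So $O$ and its translates are closed.

Let $r<|O|$ be the largest size of $O\cap O'$ for a translate $O'\ne O$. By Lemma \ref{Two}(ii), $r\ge d_{j-2}$. Such an intersection is closed, since $2|O|<|\cX|$. As $\cD$ induces at least the alternating group on $O$, all subsets of $O$ with $r$ elements are closed. Taking intersections, so are all smaller subsets. Hence $\cG_j$ is $(r+1)$-fold transitive.

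(v) We show that $r\ge3$. For $j\ge3$ we have $r\ge d_1\ge5$. Let $j=2$, so that $|O|=\nu$ and $d_2=\nu(\nu+3)/2$. By (iv) and the choice of $r$, any $r+1$ points lie in exactly one translate of $O$.

If $r=1$, counting the translates through one point shows that $\nu-1$ divides $d_2-1$. Then $\nu-1$ divides $2$, which is false.

If $r=2$, counting the translates through two points shows that $\nu-2$ divides $d_2-2$, and hence divides $6$. As $\nu=pm\ne8$, we get $\nu=5$ and $d_2=20$. The number of translates through one point would then be $19\cdot18/(4\cdot3)$, which is not an integer.

So $\cG_j$ is fourfold transitive. By the classification of finite simple groups, a fourfold transitive group of degree different from $11,12,23,24$ contains the alternating group (see \cite{Cam}, Chapter 4). Here $d_j=20$ or $d_j\ge27$, and (b) follows.
\end{proof}

\subsection{}
For the return to the variable $T$ we need some information on ramification. We again allow $(p,m)=(3,1)$. A prime divisor in the affine space of all $\Pi$ is called \textbf{special} if it is a hyperplane $\Pi(c)=0$ with $c\in\Fb$. Let $\cG_j^\flat$ be the normal subgroup of $\cG_j$ generated by the inertia groups above all non-special prime divisors.

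\begin{Proposition}\label{Flat}
The group $\cG_j^\flat$ is transitive on $\cX$. If $(p,m)\ne(3,1)$, it contains the alternating group.
\end{Proposition}

\begin{proof}
We may assume $j\ge1$. The second assertion follows from the first and Theorem \ref{Alt}. By purity of the branch locus, the fixed field of $\cG_j^\flat$ defines a finite \'etale covering of an open set $\cU$, the complement of finitely many special hyperplanes.

Let $j=1$. As $\cG_1$ is doubly transitive, it suffices to show that $\cG_1^\flat\ne1$. The polynomial $(x-s)^{p-1}(x-s-\eps)\Pi_2$ from the proof of Theorem \ref{Fact} is an $\Omega[[\eps]]$-valued point of $\cU$. If $\cG_1^\flat$ were trivial, all the roots of $P_1$ at this point would lie in $\Omega[[\eps]]$. This contradicts \eqref{Branch}.

Let $j\ge2$. The set of orbits $\cG_j^\flat\backslash\cX$ is the generic fiber of a finite \'etale covering of $\cU$. Pull this covering back along $(s,\Pi_2)\mapsto(x-s)^2\Pi_2$. If $Y$ is a non-special divisor in the space of all $\Pi_2$, the generic point of $\mathbb A^1\times Y$ is mapped into $\cU$. So the inertia groups at these points act trivially on $\cG_j^\flat\backslash\cX$. On $O$ they generate $\cG^\flat_{j-1}$, which is transitive by induction.

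Hence $O$ lies in a single orbit of $\cG_j^\flat$. That orbit is stable under $\cD$, so it is $O$ or $\cX$. It is not $O$, because translates of an orbit of a normal subgroup are equal or disjoint, whereas $O$ and $O'$ in Lemma \ref{Two}(ii) are neither.
\end{proof}

\section{Specialization and growth of Hecke fields}\label{S6}

\subsection{}
Let $0=e_1<e_2<\dots<e_N$, and consider the specialization
\[
\spe\colon\Fb[t]=\Fb[t_1,\dots,t_N]\longrightarrow\Fb[T],\qquad t_i\longmapsto T^{p^{e_i}}.
\]
A statement holds \textbf{for large gaps} if it holds as soon as all the $e_{i+1}-e_i$ exceed some constant. For large gaps, a given non-zero polynomial has non-zero image. Likewise, a given rational function of negative degree in $t_N$ is mapped to one of negative degree in $T$.

Such specializations need not preserve irreducibility, as $X^p-X-t_1+t_2$ shows. But they preserve the part of the Galois group that comes from non-special ramification.

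\begin{Proposition}\label{Hilb}
For large gaps, $\spe(P_j)$ is separable, and its Galois group over $\Fb(T)$ contains $\cG_j^\flat$ as a permutation group.
\end{Proposition}

\begin{proof}
(i) Separability is clear. By Lemma \ref{Two}(i), $L(t)/\Fb(t)$ has group $\cG_j$. The Galois group of $\spe(P_j)$ is the decomposition group of a prime above the kernel of $\spe$. If $F$ is its fixed field and $\cO_F$ the integral closure of $\Fb[t]$ in $F$, then $\spe$ extends to a homomorphism $\cO_F\to\Fb[T]$.

There are only finitely many intermediate fields. So it suffices to fix one, say $F$, on which $\cG_j^\flat$ does not act trivially, and to show that no such extension exists for large gaps.

The field $F$ is ramified along each component of the inverse image of some non-special divisor. Here we use that this divisor is not the discriminant locus, so that $t\mapsto\Pi$ is \'etale above its generic point. The components are permuted transitively by the permutations of the $t_i$. None of them has the form $t_i=c$. Hence one of them is given by an irreducible polynomial $\beta$ that involves both $t_1$ and $t_N$.

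(ii) Since $F/\Fb(t)$ is separable, the substitution $t_1\mapsto t_1+h$ extends uniquely to a homomorphism
\[
\tau\colon F\to F[[h]],\qquad\tau(y)=\sum_{i\ge0}\partial_i(y)h^i,\qquad\partial_0=\mathrm{id}.
\]
We claim that $\rho=\partial_i(y)$ has a pole at a place $\mathfrak P$ above $\beta$, for some $y\in\cO_F$ and some $i$.

Suppose not. Choose a basis in $\cO_F$ for the localization of $\cO_F$ at $\beta$, and let $\mathfrak d$ be its discriminant. As $\tau$ commutes with traces, $\mathfrak d$ divides $\tau(\mathfrak d)$ in $\Fb[t]_{(\beta)}[[h]]$. Because of the ramification, $\mathfrak d$ is a unit times a positive power of $\beta$. So $\beta$ divides all the coefficients of $\tau(\beta)$. One of these is the leading coefficient of $\beta$ with respect to $t_1$. This is impossible, as $\beta$ involves $t_1$.

(iii) Regard $F$ as a function field in one variable over $\Fb(t_1,\dots,t_{N-1})$. Since $\beta$ involves $t_N$, $\mathfrak P$ is a place of this function field, and it does not lie above $t_N=\infty$. By the Riemann--Roch theorem, there is a non-zero $\psi\in F$ whose only pole is $\mathfrak P$ and which vanishes at all places above $t_N=\infty$. We multiply it by a suitable non-zero polynomial in $t_1,\dots,t_{N-1}$. Then:
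\begin{itemize}
\item $\psi$ is integral over $\Fb[t][\rho]$, since its only pole is a pole of $\rho$;
\item the non-leading coefficients of its minimal polynomial over $\Fb(t)$ have negative degree in $t_N$.
\end{itemize}
Choose $0\ne\Delta\in\Fb[t]$ such that $\cO_F[1/\Delta]$ is \'etale over $\Fb[t][1/\Delta]$ and contains $\rho$, $\psi$ and $1/\psi$. All these data are independent of the exponents $e_i$.

(iv) Now let the gaps be large, and suppose that $\spe$ extends to $\cO_F\to\Fb[T]$. As $\spe(\Delta)\ne0$, it extends further to $\cO_F[1/\Delta]\to\Fb(T)$. In particular, $\spe(\psi)\ne0$.

We may assume that $i<p^{e_2}$. Then, modulo $h^{i+1}$, the map $\spe$ transforms $\tau$ into the substitution $T\mapsto T+h$. This is clear on $\Fb[t]$, and follows on $\cO_F[1/\Delta]$ because that ring is \'etale. So $\spe(\rho)$ is the $i$-th Hasse derivative of the polynomial $\spe(y)$, and is itself a polynomial.

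By the first property in (iii), $\spe(\psi)$ is then a polynomial too. By the second, it satisfies a monic equation whose other coefficients vanish at $T=\infty$. So it vanishes at $T=\infty$, and is zero. This is a contradiction.
\end{proof}

We can now prove the main theorem.

\begin{Theorem}\label{Main}
Let $p$ be an odd prime and let $N\ge p-1$ be even. There is a constant $\gamma=\gamma(p,N)$ such that the following holds for all weights
\[
k=2+p^{e_1}+\dots+p^{e_N}\qquad\text{with}\quad e_1\ge0,\quad e_{i+1}-e_i\ge\gamma.
\]
\begin{enumerate}[label=$\mathrm{(\roman*)}$]
\item The characteristic polynomial of $\bT$ on $H(L_{k-2})$ is separable and has exactly $\lfloor N/(p-1)\rfloor$ irreducible factors over $K$. They correspond to the pairs $(j,m)$ with $j\ge0$, $m\ge1$ and $2j+m(p-1)=N$, and have degrees $d(j,m)$.
\item If $(p,m)\ne(3,1)$, the Galois group over $K$ of the factor with index $(j,m)$ is the alternating or the symmetric group of degree $d(j,m)$.
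\item If $(p,m)=(3,1)$, the factor has degree $3^j$, and its Galois group is a transitive subgroup of $\AGL(j,\F_3)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Adding $1$ to all the $e_i$ raises the eigenvalues to the $p$-th power. This does not change the Galois action on them, nor the separability of the characteristic polynomial. So we may assume that $e_1=0$.

By \ref{Generic} and Theorem \ref{Fact}, the characteristic polynomial is the product of the polynomials $\spe(P_{j,m})\in A[X]$. For large gaps it is separable, by Corollary \ref{Distinct}. Propositions \ref{Flat} and \ref{Hilb} now give (i) and (ii), even over $\Fb(T)$.

If $p=3$ and $m=1$, then $\Lambda=1-3y$ and $d(j,1)=3^j$. Equation \eqref{CEpoly} reads $C(\Pi Q)=Q^\sharp$. It expresses the cube of each coefficient of $Q$ as an affine-linear function of the coefficients. So the monic $Q$ of degree $j$ that satisfy it form an affine space over $\F_3$ with at most $3^j$ elements. Their values include the $3^j$ roots of $P_{j,1}$, and the value is an affine function of $Q$. Hence these roots form an affine $\F_3$-subspace of dimension $j$ of the splitting field. This remains true after specialization, and the Galois group acts on the subspace by affine maps.
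\end{proof}

\begin{Remarks}
\begin{enumerate}[wide,label=(\roman*)]
\item The Hecke operators at the other primes act $K$-linearly on $H(L_{k-2})$ and commute with $\bT$. In the situation of the theorem they are therefore polynomials in $\bT$ over $K$. So the irreducible factors correspond to the Galois orbits of Hecke eigensystems, and their roots generate the Hecke fields.
\item Among the numbers below $p^e$ with digit sum $N$, the proportion of those of the form $k-2$ with $k$ as in the theorem tends to $1$ as $e\to\infty$. This is the meaning of ``almost all'' in the introduction.
\item For $p=3$ we have $d(j,m)=3^j\binom{j+m-1}{j}$. Thus $N=8$ gives orbits of sizes $27,27,9,1$, of which the first has affine Galois group. For $p=5$, the digit sums $N=6,8,10$ give the sizes $(5)$, $(20,1)$ and $(75,10)$. For $p=7$ and $N=10$ there is a single orbit, of size $35$.
\end{enumerate}
\end{Remarks}

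Congruences carry the large degrees from these weights over to all the others.

\begin{Corollary}\label{Growth}
For each $d\ge1$ there is a constant $c>0$ such that, for all sufficiently large even $k$, at least $ck$ eigenvalues of $\bT$ on $S_k(\Gamma)$, counted with multiplicity, have degree at least $d$ over $K$. In particular, the largest degree of a Hecke field in even weight $k$ tends to infinity with $k$.
\end{Corollary}

\begin{proof}
Choose an odd $m$ with $\nu=pm\ge\max(d,5)$. By Theorem \ref{Main} with $j=1$, there is an even weight $k_0$ such that the characteristic polynomial on $H(L_{k_0-2})$ has a factor $P$ of degree $\nu$ whose Galois group contains a $\nu$-cycle. By Chebotarev's theorem, $P$ is irreducible modulo some prime $\mathfrak q\ne(T)$ of $A$. Put $\F_{\mathfrak q}=A/\mathfrak q$.

The modules $L_{k_0-2}$ and $V_k$ have natural $A$-lattices, whose reductions are representations of $\GL(2,\F_{\mathfrak q})$ over $\F_{\mathfrak q}$. The functor $H=(\St\otimes\,\cdot\,)_G$ is exact and commutes with reduction. So the reduction of $L_{k_0-2}$ has a composition factor $M$ such that $P$ modulo $\mathfrak q$ divides the characteristic polynomial of $\bT$ on $H(M)$. The matrix $-1$ acts trivially on $M$.

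By the classification of Brauer and Nesbitt, the simple modules of $\GL(2,\F_{\mathfrak q})$ over $\F_{\mathfrak q}$ remain absolutely simple on $\SL(2,\F_{\mathfrak q})$, and the restriction determines them up to a power of $\det$. For even $k$, the Brauer character of the reduction of $V_k$ equals $k-1$ at $\pm1$. On the other $p$-regular elements of $\SL(2,\F_{\mathfrak q})$ it is bounded independently of $k$. Pairing it with the character of the projective cover of $M$, we see that $c'k+O(1)$ composition factors of this reduction have the form $M\otimes\det^i$, where $c'>0$.

The twist by $\det^i$ multiplies $\bT$ by the class of $T^i$ in $\F_{\mathfrak q}^*$. So the characteristic polynomial of $\bT$ on $H(V_k)$ has at least $c'k+O(1)$ irreducible factors of degree $\nu$ modulo $\mathfrak q$. Each of them comes from an irreducible factor over $K$ of degree at least $\nu$.
\end{proof}

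\end{document}
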